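\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\font\russ=wncyr10
\def\sha{\hbox{\russ\char88}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Tam}{Tam}
\DeclareMathOperator{\inv}{inv}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fz}{\mathfrak{z}}
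\newcommand{\rgamma}{\mathrm{R}\Gamma}

\begin{document}

\title[The Mazur-Tate conjecture in higher rank]{On the Mazur-Tate conjecture in higher rank\\ and the Galois structure of Selmer complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an elliptic curve over $\QQ$ of rank at least two, Iwasawa theory gives the leading term formula of Mazur and Tate only up to a $p$-adic unit. We determine this unit, up to a $(p-1)$-st root of unity, from twists of analytic rank zero. Granting the Birch and Swinnerton-Dyer formula for these twists, we deduce that the conjecture holds up to such a root of unity if and only if certain Selmer complexes have trivial Euler characteristic in the class group.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Discussion of the main results}
Fix an elliptic curve $E$ over $\QQ$, of conductor $N$ and rank $r$, and a prime $p$.

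To a real abelian field $F$ with Galois group $G$, Mazur and Tate \cite{MT} attach a modular element $\theta_F\in\QQ[G]$. They conjecture that it lies in the $r$-th power of the augmentation ideal, and they predict its leading term. The first statement is now known in wide generality, by work of Ota \cite{ota} and of Bullach and Honnor \cite{BH}. Burns, Kurihara and Sano \cite{BKS2} derived the second, under technical hypotheses, from the Birch and Swinnerton-Dyer Conjecture and their Generalized Perrin-Riou Conjecture \cite{BKS1}. For these two inputs in analytic rank one, see \cite{BDV,BSTW,OAI}.

If $r\ge2$, then neither input is known for any curve. A main conjecture is an equality of ideals, so it leaves a unit of $\ZZ_p$ undetermined in the leading term (see \cite[Th.~7.3]{BKS1}). The only further information about this unit that we know of is due to Calonge Fabregat \cite{CF}, who finds its class modulo squares for certain CM curves of rank two. In this article we give a formula for the $p$-adic logarithm of the unit and interpret the unit in terms of Galois module structure. We assume the following throughout.

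\begin{hypothesis}\label{hyp}\
\begin{itemize}
\item[(a)] $r\ge2$ and $\sha(E/\QQ)[p^\infty]$ is finite.
\item[(b)] $p$ does not divide $6N\cdot\Tam(E)\cdot\prod_{\ell\mid pN}\#E^{\rm ns}(\FF_\ell)$.
\item[(c)] The representation $\bar\rho:G_\QQ\to{\rm Aut}(E[p])$ is surjective.
\item[(d)] Kato's main conjecture holds for $E$ over the cyclotomic $\ZZ_p$-extension $\QQ_\infty$.
\end{itemize}
\end{hypothesis}

Conditions (b) and (c) are taken from \cite{BKS2}. For ordinary $p$ they imply (d), by \cite{BCS} and \cite[\S17]{kato}; for supersingular $p$ see \cite{BSTW,CLW}. The finiteness in (a) has been verified in very many cases \cite{SW}. For example, the hypothesis holds for the rank two curve of conductor $389$ and $p=5$.

Call a prime $\ell$ \emph{admissible} if $\ell\nmid pN$ and $p\nmid\#E(\FF_\ell)$. Call a finite abelian $p$-extension $F/\QQ$ \emph{admissible} if only admissible primes ramify in it. Its conductor $m$ is then square-free. We write $\nu(m)$ for the number of prime factors of $m$, set $n_F:=\prod_{\ell\mid m}\#E(\FF_\ell)$, and let $I$ be the augmentation ideal of $\ZZ_p[G]$. The arguments of \cite{BKS2} provide a constant $\cL_p\in\ZZ_p$ such that
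\begin{equation}\label{lead}
\theta_F=(-1)^{\nu(m)}\,n_F\,\cL_p\,R_F\quad\text{in }I^r/I^{r+1}
\end{equation}
for every admissible $F$, where $R_F$ is the Mazur-Tate regulator (see Proposition \ref{constant}). The Mazur-Tate Conjecture asserts that (\ref{lead}) holds with $\cL_p$ replaced by
\[\cL^{\rm alg}:=\frac{\#\sha(E/\QQ)\cdot\Tam(E)}{(\#E(\QQ)_{\rm tors})^2}.\]
The problem is therefore to compute $\cL_p$.

For $a\ge1$ let $\cF_a$ be the set of admissible fields $F$ for which $G\simeq(\ZZ/p^a)^2$ and $L(E,\chi,1)\neq0$ for every non-trivial character $\chi$ of $G$. For $F\in\cF_a$ we define in \S\ref{invariants} an element
\[\varrho(E/F)\in\ZZ/p^{a+1}.\]
It depends only on the $p$-adic Selmer complex of $E$ over $F$ and on the lattice $E(\QQ)_{\rm tf}$ in its cohomology. Our first result needs nothing beyond Hypothesis \ref{hyp}.

\begin{theorem}\label{thmA}
For every $a\ge1$ the set $\cF_a$ is infinite, and each $F\in\cF_a$ satisfies
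\[\log_p(n_F\,\cL_p)\equiv\varrho(E/F)-\log_p\Bigl(\prod_{\chi\neq1}\chi(\theta_F)\Bigr)\pmod{p^{a+1}}.\]
\end{theorem}

The product on the right is a rational number that involves no derivatives. Up to Euler factors and a power of $p$, it is the central $L$-value of the abelian variety $B_F:=({\rm Res}_{F/\QQ}E)/E$ divided by its period, and $B_F$ has analytic rank zero. We write ${\rm BSD}(F)$ for the Birch and Swinnerton-Dyer Conjecture for $B_F$ away from $p$. We write ${\rm BSD}^*(F)$ for its refinement to an equality of ideals for each character. Both are stated in \S\ref{rankzero}.

If $\sha(E/F)$ is finite, then we set
\[h(E/F):=\frac{\#\sha(E/F)\cdot\Tam(E/F)}{(\#E(F)_{\rm tors})^2}\prod_{v\mid m}\#E(k_v),\]
where $k_v$ is the residue field of the place $v$ of $F$. In this case we also define an Euler characteristic $\Omega(E/F)$ in the class group $\Cl(\ZZ[G])$. It is an analogue of Chinburg's invariant \cite{chinburg}. Burns and Macias Castillo \cite{BMC} have shown that the vanishing of Euler characteristics of this kind is predicted by their refined Birch and Swinnerton-Dyer Conjecture. This prediction mentions no $L$-function and no height pairing. Our second result shows that it nevertheless controls the leading term in higher rank.

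\begin{theorem}\label{thmB}
Assume that $\sha(E/\QQ)$ is finite. For each $a$ in an infinite set of natural numbers, let $F_a$ be a field in $\cF_a$ for which ${\rm BSD}(F_a)$ holds. Consider the following assertions.
\begin{itemize}
\item[(i)] There is a root of unity $\zeta\in\ZZ_p^\times$ such that the Mazur-Tate formula holds for every admissible field, with $\cL^{\rm alg}$ replaced by $\zeta\cL^{\rm alg}$.
\item[(ii)] For every $a$ one has $\log_ph(E/F_a)\equiv\varrho(E/F_a)\pmod{p^{a+1}}$.
\item[(iii)] For every $a$ one has $\Omega(E/F_a)=0$.
\item[(iv)] The order of $\Omega(E/F_a)$ is $o(p^a)$ as $a\to\infty$.
\end{itemize}
Then {\rm (iii)} $\Rightarrow$ {\rm (iv)} $\Rightarrow$ {\rm (i)} $\Leftrightarrow$ {\rm (ii)}. If ${\rm BSD}^*(F_a)$ holds for every $a$, then all four assertions are equivalent.
\end{theorem}

The root of unity can be removed by checking the conjecture for one field. In the next statement, $\kappa$ is the derivative of Kato's Euler system and $R^{\rm Boc}$ is the Bockstein regulator, as in \cite[\S3]{BKS2}. A subscript $\Sigma$ indicates multiplication by the Euler factors at the primes in $\Sigma$.

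\begin{corollary}\label{cor}
Keep the assumptions of Theorem \ref{thmB} and suppose that one of {\rm (ii)}, {\rm (iii)} and {\rm (iv)} holds. Then there are infinitely many admissible cyclic fields $L$ of degree $p\cdot\#\sha(E/\QQ)[p^\infty]$ with the following property. If the Mazur-Tate Conjecture holds for $L$, then it holds for every admissible field, and the equality $\kappa=\cL^{\rm alg}_\Sigma R^{\rm Boc}$ of \cite[Conj.~3.4]{BKS2} is valid.
\end{corollary}

These results fall short of a proof of the Mazur-Tate Conjecture for any curve of rank at least two. We do not prove that $\Omega(E/F)$ vanishes, and the rank zero formula ${\rm BSD}(F)$ is an assumption in Theorem \ref{thmB}. What we show is that, given this formula and one finite computation, the higher rank identity assumed in \cite{BKS2} follows from a statement about Galois module structure.

The proof has two ingredients. The first is a rigidity property of non-cyclic groups. For $G\simeq(\ZZ/p^a)^2$, the augmentation of a unit of $\ZZ_p[G]$ is determined, modulo $p^{a+1}$ and roots of unity, by the product of its values at the non-trivial characters. We prove this with the integral logarithm of Oliver and Taylor \cite{oliver,taylor}. It is a weak form of Taylor's computation of the Swan subgroups of $p$-groups, and we shall see that $\Omega(E/F)$ is the Swan class of $\cL_p/\cL^{\rm alg}$ whenever ${\rm BSD}^*(F)$ holds. Nothing of the sort is true for cyclic groups, so the cyclotomic tower cannot be used.

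The second ingredient is the construction of fields in $\cF_a$. Since $r>0$, all the values $\chi(\theta_F)$ lie in the maximal ideal, and we must make them non-zero simultaneously. We show that every symmetric form on the $p$-Selmer group is, up to a scalar, the Bockstein pairing of an admissible prime. We then choose two primes whose forms span a pencil without degenerate members. This step uses the assumption $r\geq2$.

\subsection{General notation}
We write $M_{\rm tors}$ and $M_{\rm tf}$ for the torsion subgroup and the torsion-free quotient of an abelian group $M$. Pontryagin duals are denoted $M^\vee$ and carry the contragredient action. We fix embeddings of $\overline\QQ$ into $\mathbb C$ and $\overline\QQ_p$. The logarithm $\log_p:\QQ_p^\times\to p\ZZ_p$ is normalized by $\log_pp=0$.

For a finite abelian group $G$, we write $\epsilon$ for the augmentation map and set
\[e:=\frac1{\#G}\sum_{g\in G}g,\qquad\Nm(x):=\prod_\chi\chi(x)\in\QQ_p\quad(x\in\QQ_p[G]),\]
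where $\chi$ runs over all characters of $G$. Finally, $T$ denotes the $p$-adic Tate module of $E$, and $\Sigma_0$ is the set of primes that divide $pN$.

\section{Review of the Mazur-Tate Conjecture}

This section collects what we need from \cite{BKS2}. If $F$ is admissible, then the data $(E,F,p)$ satisfies \cite[Hyp.~2.2]{BKS2}. The constructions that we quote use the finiteness of $\sha(E/\QQ)$ only through its $p$-part.

\subsection{Modular elements}
Let $F$ be admissible of conductor $m$. We use the modular element that is denoted $\theta_{F,m}$ in \cite[Rem.~2.7]{BKS2}. It lies in $\ZZ_{(p)}[G]$ and satisfies
\begin{equation}\label{interp}
\chi(\theta_F)=\tau_m(\chi)\,\frac{L(E,\chi^{-1},1)}{\Omega^+}\prod_{\ell\mid m,\ \ell\nmid f_\chi}\bigl(\ell-a_\ell\chi^{-1}(\ell)+\chi^{-2}(\ell)\bigr).
\end{equation}
Here $\Omega^+$ is the real period of $E$, $f_\chi$ is the conductor of $\chi$, and $\tau_m(\chi)$ is the Gauss sum modulo $m$, which has absolute value $\sqrt{f_\chi}$. By Hasse's bound no factor in the product vanishes. Thus $\chi(\theta_F)\neq0$ if and only if $L(E,\chi^{-1},1)\neq0$.

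The regulator $R_F\in I^r/I^{r+1}$ is the determinant of the Mazur-Tate pairing $E(\QQ)\times E(\QQ)\to G\simeq I/I^2$ on a basis of $E(\QQ)_{\rm tf}$. By \cite[Rem.~2.7]{BKS2}, the Mazur-Tate Conjecture for $F$ states that $\theta_F\in I^r$ and that
\begin{equation}\label{MTconj}
\theta_F=(-1)^{\nu(m)}\,n_F\,\cL^{\rm alg}R_F\quad\text{in }I^r/I^{r+1}.
\end{equation}

\subsection{Selmer complexes and the constant $\cL_p$}\label{selmer}
Let $\Sigma$ be the set of primes dividing $pmN$. By \cite[\S5.2]{BKS2}, the Bloch-Kato Selmer complex $C_F:=\rgamma_f(F,T)$ is given by
\begin{equation}\label{cone}
C_F={\rm Cone}\bigl(\rgamma(\mathcal O_{F,\Sigma},T)\to H^1_{/f}(F\otimes\QQ_p,T)[-1]\bigr)[-1],
\end{equation}
and the local module here is free of rank one over $\ZZ_p[G]$. The complex is compatible with base change to subfields of $F$, and $H^2(C_F)=\Sel_{p^\infty}(E/F)^\vee$. It is represented by a square matrix in degrees one and two. After removing acyclic summands we may write
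\[C_F=\bigl[\ZZ_p[G]^s\xrightarrow{\ A_F\ }\ZZ_p[G]^s\bigr],\qquad s:=\dim_{\FF_p}\Sel_p(E/\QQ)\ge r,\]
where the entries of $A_F$ lie in the maximal ideal.

Set $D_F:=\det^{-1}_{\ZZ_p[G]}(C_F)$ and fix a basis $\mathbf x$ of $\bigwedge^rE(\QQ)_{\rm tf}$. There are two canonical maps
\[\pi_F:D_F\to\ZZ_p[G],\qquad\lambda_F:D_F\to\ZZ_p.\]
The first is the map $\pi_{F,f}$ of \cite[Prop.~5.2]{BKS2}, and it sends a basis to $\det A_F$ times a unit. For the second, project $b\in D_F$ to $D_\QQ$ and pass to cohomology; the result is $\lambda_F(b)\cdot\mathbf x\otimes\mathbf x$. One has $\lambda_F(Ub)=\epsilon(U)\lambda_F(b)$ for $U\in\ZZ_p[G]$, and the image of $\lambda_F$ is generated by $\#\sha(E/\QQ)[p^\infty]$. By \cite[Prop.~5.4]{BKS2},
\begin{equation}\label{algebraic}
\pi_F(b)\in I^r\qquad\text{and}\qquad\pi_F(b)=\lambda_F(b)R_F\ \text{ in }I^r/I^{r+1}.
\end{equation}

The next result is implicit in \cite{BKS2}. Together with (\ref{algebraic}), it gives (\ref{lead}).

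\begin{proposition}\label{constant}
There exists $\cL_p\in\#\sha(E/\QQ)[p^\infty]\cdot\ZZ_p^\times$ with the following properties. For every admissible $F$ there is a basis $b_F$ of $D_F$ such that
\[\pi_F(b_F)=\theta_F\qquad\text{and}\qquad\lambda_F(b_F)=(-1)^{\nu(m)}n_F\,\cL_p.\]
Moreover $\kappa=\cL_{p,\Sigma}R^{\rm Boc}$, where $\cL_{p,\Sigma}:=\cL_p\prod_{\ell\in\Sigma}\#E^{\rm ns}(\FF_\ell)/\ell$.
\end{proposition}

\begin{proof}
Let $\fz_F$, $\fz_{\QQ_\infty}$ and $\fz_\QQ$ be the determinantal zeta elements that \cite[Def.~4.3]{BKS2} attaches to $F$ and $\Sigma$. In the notation of that article, define $\cL_p$ by
\[\fz_\QQ=\cL_{p,\Sigma}\cdot\mathbf x\otimes\varepsilon_\Sigma(\mathbf x).\]

We first check that $\cL_p$ does not depend on $F$. The element $\fz_{\QQ_\infty}$ maps to Kato's $\Sigma$-truncated class over $\QQ_\infty$, and this characterizes it because that class is not torsion. For $\ell\in\Sigma\setminus\Sigma_0$ one has $E(\QQ_\ell)[p]=0$. Inflation from $\Sigma_0$ to $\Sigma$ is therefore a quasi-isomorphism on Iwasawa cohomology complexes. Under it, Kato's classes for the two sets differ by the Euler factors at these primes $\ell$, whose augmentations are $\#E(\FF_\ell)/\ell$. So $\Sigma$ and $\Sigma_0$ give the same value of $\cL_p$.

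The main conjecture says that $\fz_{\QQ_\infty}$ is a basis (see \cite[\S7]{BKS1}). Hence $\fz_\QQ$ is a basis, and so is $\fz_F$, by Nakayama's lemma. Let $\varphi_F$ be the isomorphism of \cite[\S5.2]{BKS2}, and put $S:=\Sigma\setminus\{p\}$. By \cite[Cor.~5.3]{BKS2} and the proof of \cite[Lem.~5.5]{BKS2},
\[\pi_F(\varphi_F(\fz_F))=\theta_{F,S},\qquad\lambda_F(\varphi_F(\fz_F))=(-1)^{\nu(m)}\cL_p\prod_{\ell\in S}\frac{\#E^{\rm ns}(\FF_\ell)}{\ell},\]
where $\theta_{F,S}$ is the $S$-truncated modular element. By \cite[Rem.~2.7]{BKS2}, one has $\theta_F=w\theta_{F,S}$ for a unit $w$ of $\ZZ_p[G]$ with $\epsilon(w)=m\prod_{\ell\mid N}\ell/\#E^{\rm ns}(\FF_\ell)$. We take $b_F:=w\varphi_F(\fz_F)$.

The valuation of $\cL_p$ is as claimed because $\lambda_F(b_F)$ generates the image of $\lambda_F$. Finally, the proof of \cite[Prop.~4.4]{BKS2} constructs a linear map that sends $\fz_\QQ$ to $\kappa$ and $\mathbf x\otimes\varepsilon_\Sigma(\mathbf x)$ to $R^{\rm Boc}$. This gives the last assertion.
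\end{proof}

\section{Euler characteristics in the class group}

In this section $G\simeq(\ZZ/p^a)^2$ with $a\geq1$.

\subsection{A congruence for norms}

\begin{lemma}\label{norm}
Every $U\in\ZZ_p[G]^\times$ satisfies $\log_p\Nm(U)\equiv0\pmod{p^{a+1}}$.
\end{lemma}

\begin{proof}
After multiplying by a root of unity of $\ZZ_p$, we may assume that $U-1$ lies in the maximal ideal. The series $\log U$ then converges in $\QQ_p[G]$. Let $\psi$ be the algebra endomorphism given by $g\mapsto g^p$. Since $U^p\equiv\psi(U)$ modulo $p$, we have $\log(U^p/\psi(U))\in p\ZZ_p[G]$. That is,
\[\log U-p^{-1}\psi(\log U)\in\ZZ_p[G].\]

Let $t_j$ be the sum of the coefficients of $\log U$ at the elements of $G[p^j]$. The same sum for $\psi(\log U)$ equals $t_{j+1}$, so $t_j-p^{-1}t_{j+1}\in\ZZ_p$ for all $j\ge0$. Also $t_a=\log_p\epsilon(U)\in p\ZZ_p$. Descending induction gives $t_0\in p^{1-a}\ZZ_p$. Therefore
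\[\log_p\Nm(U)=\sum_\chi\chi(\log U)=p^{2a}t_0\in p^{a+1}\ZZ_p.\qedhere\]
\end{proof}

\begin{remark}
For a cyclic $p$-group $\langle g\rangle$ and a natural number $t$ prime to $p$, the unit $1+g+\dots+g^{t-1}$ has norm $t$. So the lemma has no analogue for cyclic groups.
\end{remark}

\subsection{Swan classes}
The group $\Cl(\ZZ[G])$ is the quotient of the group of invertible fractional ideals of $\ZZ[G]$ by the principal ones. To give such an ideal $\cD$ is to give a free lattice $\cD_p=d\,\ZZ_p[G]$, with $d\in\QQ_p[G]^\times$, together with an invertible fractional ideal $\cD[1/p]$ of $\ZZ[1/p][G]$. The latter ring is a product of Dedekind domains.

Choose $c\in\QQ^\times$ that generates the norm of $\cD[1/p]$ to $\ZZ[1/p]$, and set
\[\delta(\cD):=\log_p\Nm(d)-\log_pc\in\ZZ/p^{a+1}.\]
This is independent of $c$, and by Lemma \ref{norm} it is independent of $d$. It vanishes on principal ideals, so it defines a homomorphism
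\[\delta:\Cl(\ZZ[G])\to\ZZ/p^{a+1}.\]

The \emph{Swan class} $\partial(u)$ of $u\in\ZZ_p^\times$ is the class of the ideal with $\cD_p=(1-e+ue)\ZZ_p[G]$ and $\cD[1/p]=\ZZ[1/p][G]$. The map $\partial$ is a homomorphism, and $\delta(\partial(u))=\log_pu$.

\begin{lemma}\label{teich}
If $\zeta\in\ZZ_p^\times$ is a root of unity, then $\partial(\zeta)=0$.
\end{lemma}

\begin{proof}
Swan classes become trivial over the maximal order of $\QQ[G]$. Since $G$ is a $p$-group, the classes with this property form a $p$-group \cite[Th.~(50.18)]{CR}. On the other hand, $\partial(\zeta)$ is killed by $p-1$.
\end{proof}

\subsection{The invariants $\varrho(E/F)$ and $\Omega(E/F)$}\label{invariants}
Let $F\in\cF_a$. By (\ref{interp}) and Proposition \ref{constant}, one has $\chi(\det A_F)\neq0$ for all $\chi\neq1$. Thus $H^2(C_F)$ has $\ZZ_p$-rank $r$. It follows that $E(F)$ has rank $r$ and that $\sha(E/F)[p^\infty]$ is finite.

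For any basis $b$ of $D_F$ we set
\[d(b):=\pi_F(b)+\lambda_F(b)\,e.\]
Its value at $\chi\neq1$ is $\chi(\pi_F(b))$. Since $\pi_F(b)\in I$, its augmentation is $\lambda_F(b)$. Hence $d(b)\in\QQ_p[G]^\times$, and $d(Ub)=Ud(b)$ for $U\in\ZZ_p[G]^\times$. By Lemma \ref{norm}, the following definition does not depend on $b$.

\begin{definition}
We set $\varrho(E/F):=\log_p\Nm(d(b))\in\ZZ/p^{a+1}$.
\end{definition}

Write $\sha(E/F)'$ for the prime-to-$p$ part of $\sha(E/F)$, and put
\begin{align*}
Y_F&:=\Bigl(\sha(E/F)'\oplus\bigoplus_{v\mid N}E(F_v)/E_0(F_v)\oplus\bigoplus_{v\mid m}E(k_v)\Bigr)^{\vee},\\
Z_F&:=E(F)_{\rm tors}\oplus E(F)_{\rm tors}^\vee.
\end{align*}
The $G$-invariants of the two local sums and of $E(F)_{\rm tors}$ have orders $\Tam(E)$, $n_F$ and $\#E(\QQ)_{\rm tors}$. These are prime to $p$, and $G$ is a $p$-group, so the three modules have no $p$-torsion. Thus $Y_F$ and $Z_F$ are modules over $\ZZ[1/p][G]$.

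The $G$-invariants of $\sha(E/F)'$ are $\sha(E/\QQ)'$. So if $\sha(E/\QQ)$ is finite, then
\begin{equation}\label{epart}
\#(eY_F)/\#(eZ_F)\in p^\ZZ\cdot n_F\,\cL^{\rm alg}.
\end{equation}

\begin{definition}
Assume that $\sha(E/F)$ is finite. We define $\Omega(E/F)\in\Cl(\ZZ[G])$ to be the class of the ideal $\cD_F$ with
\[\cD_{F,p}=d(b)\,\ZZ_p[G],\qquad\cD_F[1/p]=\Fitt(Y_F)\cdot\Fitt(Z_F)^{-1},\]
where the Fitting ideals are taken over $\ZZ[1/p][G]$.
\end{definition}

In other words, $\cD_F$ is obtained by gluing $D_F$ to the determinants of the arithmetic modules away from $p$, along the rational structure given by the Mordell-Weil group. The norm of $\cD_F[1/p]$ is generated by $h(E/F)$, and so
\begin{equation}\label{deltaOmega}
\delta(\Omega(E/F))=\varrho(E/F)-\log_ph(E/F).
\end{equation}

\subsection{The Birch and Swinnerton-Dyer Conjecture in rank zero}\label{rankzero}
For $F\in\cF_a$ we consider the following two assertions.

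\begin{itemize}
\item ${\rm BSD}(F)$: the group $(1-e)Y_F$ is finite, and
\[\prod_{\chi\neq1}\chi(\theta_F)\in\pm p^\ZZ\cdot\frac{\#((1-e)Y_F)}{\#((1-e)Z_F)}.\]
\item ${\rm BSD}^*(F)$: the group $(1-e)Y_F$ is finite, and $\theta_F$ generates the fractional ideal $\Fitt((1-e)Y_F)\cdot\Fitt((1-e)Z_F)^{-1}$ of the ring $(1-e)\ZZ[1/p][G]$.
\end{itemize}
The second implies the first, by taking norms.

\begin{remark}
These are the usual conjectures for $B_F$, up to powers of $p$. Indeed, ${\rm Res}_{F/\QQ}E$ is isogenous to $E\times B_F$ by an isogeny of $p$-power degree. Away from $p$, the Tate-Shafarevich group, torsion group and component groups of $B_F$ are therefore the $(1-e)$-parts of those of $E$ over $F$. Up to a power of $p$, the period of $B_F$ is $(\Omega^+)^{\#G-1}$ divided by
\[\sqrt{{\rm disc}(F)}=\pm\prod_{\chi\neq1}\tau_m(\chi).\]
Finally, the product over $\ell$ in (\ref{interp}) generates the $\chi$-component of the Fitting ideal of $(\bigoplus_{v\mid m}E(k_v))^\vee$, so these terms cancel from the two sides. Refinements to equalities of ideals, such as ${\rm BSD}^*(F)$, go back to Gross \cite{gross}.
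\end{remark}

\section{The main result}

\subsection{The Euler characteristic as a Swan class}
If $\sha(E/\QQ)$ is finite, then Proposition \ref{constant} and Hypothesis \ref{hyp} show that
\[u:=\cL_p/\cL^{\rm alg}\]
belongs to $\ZZ_p^\times$. This is the unit that the main conjecture leaves undetermined.

\begin{theorem}\label{main}
Let $F\in\cF_a$.
\begin{itemize}
\item[(i)] In $\ZZ/p^{a+1}$ one has $\varrho(E/F)=\log_p(n_F\cL_p)+\log_p\prod_{\chi\neq1}\chi(\theta_F)$.
\item[(ii)] If $\sha(E/\QQ)$ is finite and ${\rm BSD}(F)$ holds, then $\sha(E/F)$ is finite and $\delta(\Omega(E/F))=\log_pu$ in $\ZZ/p^{a+1}$.
\item[(iii)] If $\sha(E/\QQ)$ is finite and ${\rm BSD}^*(F)$ holds, then $\Omega(E/F)=\partial(u)$.
\end{itemize}
\end{theorem}

\begin{proof}
Both $\varrho(E/F)$ and $\cD_F$ can be computed with any basis of $D_F$. For the basis $b_F$ of Proposition \ref{constant} we have
\begin{equation}\label{dbF}
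d(b_F)=\theta_F+(-1)^{\nu(m)}n_F\,\cL_p\,e.
\end{equation}
Applying $\log_p\circ\Nm$ gives (i).

Under the assumptions of (ii), the groups $eY_F$, $(1-e)Y_F$ and $\sha(E/F)[p^\infty]$ are finite, and hence so is $\sha(E/F)$. Multiplying (\ref{epart}) by the formula in ${\rm BSD}(F)$ gives
\[\log_ph(E/F)=\log_p(n_F\cL^{\rm alg})+\log_p\prod_{\chi\neq1}\chi(\theta_F).\]
We subtract this from (i) and use (\ref{deltaOmega}) to obtain (ii).

For (iii), consider the element
\[\Theta:=\theta_F+(-1)^{\nu(m)}n_F\,\cL^{\rm alg}e\in\QQ[G]^\times.\]
By ${\rm BSD}^*(F)$ and (\ref{epart}), it generates $\cD_F[1/p]$. By (\ref{dbF}), the lattice $\cD_{F,p}$ is generated by $\Theta\cdot(1-e+ue)$. So $\Theta^{-1}\cD_F$ is the ideal that defines $\partial(u)$.
\end{proof}

\subsection{The deduction of Theorems \ref{thmA} and \ref{thmB}}\label{deduction}
To apply Theorem \ref{main} we need a supply of fields. The following result is proved in \S\ref{proof}.

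\begin{theorem}\label{exist}
For each $a\ge1$ there are disjoint infinite sets $\mathcal P_1$ and $\mathcal P_2$ of admissible primes congruent to $1$ modulo $p^a$ with the following property. Let $\ell_i\in\mathcal P_i$, and let $L_i$ be the subfield of $\QQ(\mu_{\ell_i})$ of degree $p^a$. Then
\begin{itemize}
\item[(i)] $L_1L_2$ belongs to $\cF_a$;
\item[(ii)] $R_{L_1}$ generates the group $I^r/I^{r+1}\simeq\ZZ/p^a$ attached to $L_1$.
\end{itemize}
\end{theorem}

Theorem \ref{thmA} is the combination of Theorems \ref{exist}(i) and \ref{main}(i).

We now prove Theorem \ref{thmB}. By Theorem \ref{exist}(ii), the constant $\cL_p$ is the only element of $\ZZ_p$ for which (\ref{lead}) holds for all admissible $F$. Assertion (i) of Theorem \ref{thmB} therefore says that $u$ is a root of unity, or equivalently that $\log_pu=0$.

By Theorem \ref{main}(ii) and (\ref{deltaOmega}), assertion (ii) says that $p^{a+1}$ divides $\log_pu$ for all $a$ in an infinite set. Thus (i) and (ii) are equivalent.

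Clearly (iii) implies (iv). Suppose that (i) fails, so that $\log_pu$ has finite valuation $k$. For $a\geq k$, the image of $\Omega(E/F_a)$ under $\delta$ then has order $p^{a+1-k}$, and so (iv) fails. Thus (iv) implies (i).

Finally, if ${\rm BSD}^*(F_a)$ holds for all $a$, then (i) implies (iii) by Theorem \ref{main}(iii) and Lemma \ref{teich}. This proves Theorem \ref{thmB}.

\section{The proof of Theorem \ref{exist} and the deduction of Corollary \ref{cor}}\label{proof}

Set $M:=E[p]$ and $\Sel:=\Sel_p(E/\QQ)$. We write $\mu_p$ additively and identify its underlying group with $\FF_p$. Cup products of $M$-valued cochains are formed with the Weil pairing $\langle-,-\rangle$.

Suppose that $\ell$ is admissible or divides $N$. Then $E(\QQ_\ell)[p]=0$, so local duality and the Euler characteristic formula give
\begin{equation}\label{acyclic}
H^i(\QQ_\ell,M)=0\quad\text{for all }i.
\end{equation}

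\subsection{Bockstein pairings}
Let $F$ be admissible and let $c\in\Hom(G,\FF_p)$. The ring homomorphism
\[\ZZ_p[G]\to\FF_p[t]/(t^2),\qquad g\mapsto1+c(g)t,\]
sends $A_F$ to $tH_c$ for a matrix $H_c\in{\rm M}_s(\FF_p)$. The complex $C_\QQ\otimes^{\rm L}\FF_p$ has cohomology $\Sel$ in degree one and $\Sel^\vee$ in degree two, and $H_c$ represents the Bockstein map between them. We regard this map as a bilinear form
\[\beta_c:\Sel\times\Sel\to\FF_p.\]
Up to sign, its restriction to $E(\QQ)/p$ is the composite of $c$ with the Mazur-Tate pairing. This follows from \cite[Th.~10.3]{BMC}, as recalled in \cite[\S5.3]{BKS2}.

\begin{lemma}\label{pencil}
If $\beta_c$ is non-degenerate for every non-zero $c\in\Hom(G,\FF_p)$, then $L(E,\chi,1)\neq0$ for every non-trivial character $\chi$ of $G$.
\end{lemma}

\begin{proof}
Let $\xi$ generate $\chi(G)$. Put $\mathcal O:=\ZZ_p[\xi]$ and $\varpi:=\xi-1$. Since $p$ is odd, it lies in $\varpi^2\mathcal O$, and $\mathcal O/\varpi^2\simeq\FF_p[t]/(t^2)$. Write $\chi(g)=\xi^{k(g)}$, and let $c$ be the reduction of $k$ modulo $p$. Then $c\neq0$, and $\chi(g)\equiv1+c(g)\varpi$ modulo $\varpi^2$.

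It follows that $\chi(A_F)\equiv\varpi H_c$ modulo $\varpi^2$, and so $\chi(\det A_F)\in\varpi^s\mathcal O^\times$. Proposition \ref{constant} now gives $\chi(\theta_F)\neq0$. Since this holds for every $\chi\neq1$, the lemma follows from (\ref{interp}).
\end{proof}

We next express $\beta_c$ in terms of Frobenius elements. Let $\mathcal G$ be the Galois group of the maximal extension of $\QQ$ unramified outside $\Sigma_0\cup\{\infty\}$. Choose cocycles $x_1,\dots,x_s$ on $\mathcal G$ that represent a basis of $\Sel$, in such a way that the first $r$ span $E(\QQ)/p$.

The class of $x_i\cup x_j$ in $H^2(\mathcal G,\mu_p)$ is locally trivial, because local Kummer images are isotropic. As $\ZZ[1/pN]$ has trivial Picard group, this class vanishes. We may therefore choose continuous cochains $y_{ij}$ with $dy_{ij}=x_i\cup x_j$. Explicitly,
\begin{equation}\label{cochain}
y_{ij}(gh)=y_{ij}(g)+g\,y_{ij}(h)-\langle x_i(g),g\,x_j(h)\rangle.
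\end{equation}
For $g\in\mathcal G$ with $\bar\rho(g)=-1$, we define
\[B(g):=\Bigl(y_{ij}(g)+\tfrac12\langle x_i(g),x_j(g)\rangle\Bigr)_{i,j}\in{\rm M}_s(\FF_p).\]
Such an element $g$ acts trivially on $\mu_p$. On the closed subgroup that it generates, $x_i$ is the coboundary of $m_i:=-\frac12x_i(g)$. On this subgroup $y_{ij}-m_i\cup x_j$ is therefore a homomorphism, and $B(g)_{ij}$ is its value at $g$.

\begin{lemma}\label{frob}
Assume that $\bar\rho({\rm Fr}_\ell)=-1$ for every $\ell\mid m$, and that $c$ vanishes on the decomposition groups of all primes in $\Sigma_0$. Then
\[\bigl(\beta_c(x_i,x_j)\bigr)_{i,j}=\sum_{\ell\mid m}\gamma_\ell(c)\,B({\rm Fr}_\ell),\]
where $\gamma_\ell(c)\in\FF_p$ is non-zero if and only if $c$ is ramified at $\ell$.
\end{lemma}

\begin{proof}
The prime $p$ splits completely in the field cut out by $c$. By (\ref{cone}), the base change of $C_F$ to $\FF_p[t]/(t^2)$ is therefore the Selmer complex of the first order deformation of $M$ by $c$, with local condition $H^1_f(\QQ_p,M)\otimes\FF_p[t]/(t^2)$ at $p$. By (\ref{acyclic}), there is no choice of local condition at the other primes in $\Sigma$.

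We use the cochain description of Poitou-Tate duality (see \cite[\S6.3 and Ch.~11]{nekovar} or \cite[\S3]{MS}). Up to a sign that does not depend on $i$ and $j$, it gives
\[\beta_c(x_i,x_j)=\sum_{v\in\Sigma}\inv_v(z_v\cup x_j-\eta).\]
Here $\eta$ is a global $2$-cochain with $d\eta=c\cup x_i\cup x_j$. Each $z_v$ is a local $1$-cochain with $dz_v=c\cup x_i$, chosen so that the lifted cocycle $x_i-tz_v$ satisfies the local condition at $v$.

We take $\eta=-c\cup y_{ij}$. For $v\in\Sigma_0$ we can take $z_v=0$, and the term at $v$ vanishes because $c$ vanishes there. For $\ell\mid m$ we take $z_\ell=-c\cup m_i$, where $m_i=-\frac12x_i({\rm Fr}_\ell)$. The term at $\ell$ is then
\[\inv_\ell\bigl(c\cup(y_{ij}-m_i\cup x_j)\bigr).\]
The second factor is the unramified homomorphism whose value at ${\rm Fr}_\ell$ is $B({\rm Fr}_\ell)_{ij}$. The unramified subgroups of $H^1(\QQ_\ell,\FF_p)$ and $H^1(\QQ_\ell,\mu_p)$ are one-dimensional and are exact annihilators of each other. The term at $\ell$ thus has the stated form.
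\end{proof}

\subsection{Prescribing the pairing}
Let $K_0$ be the field generated by $\mu_{p^a}$ and the $p$-th roots of the primes in $\Sigma_0$. It is Galois over $\QQ$, and it is an abelian $p$-extension of $\QQ(\mu_p)$. Choose a finite quotient $\Gal(K/\QQ)$ of $\mathcal G$ such that $K$ contains $K_0$ and $\QQ(M)$, and all the $x_i$ and $y_{ij}$ factor through $\Gal(K/\QQ)$.

\begin{proposition}\label{prescribe}
For every symmetric matrix $B\in{\rm M}_s(\FF_p)$ there exists $g\in\Gal(K/K_0)$ with $\bar\rho(g)=-1$ and $B(g)=B$.
\end{proposition}

\begin{proof}
By Hypothesis \ref{hyp}(c), there is $\tau\in\Gal(K/\QQ)$ with $\bar\rho(\tau)=-1$. After raising $\tau$ to a power of $p$, we may assume that its order is prime to $p$. Since $\tau$ fixes $\mu_p$, it then fixes $K_0$. Each entry of $B(\tau)$ is the value of a homomorphism $\langle\tau\rangle\to\FF_p$, so $B(\tau)=0$.

Set $H:=\Gal(K/\QQ(M))$. We claim that the homomorphism
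\[(x_1,\dots,x_s):H\to M^s\]
is surjective. Its image is a $G_\QQ$-submodule, and $M$ is absolutely irreducible. If the image were proper, then some non-trivial $\FF_p$-linear combination of the $x_i$ would vanish on $H$. This is impossible, since $H^1(\Gal(\QQ(M)/\QQ),M)=0$ owing to the central element $-1$.

Let $H'$ be the commutator subgroup of $H$. It fixes $K_0$, and each $x_i$ vanishes on it. By (\ref{cochain}), we have $y_{ij}(zg)=y_{ij}(z)+y_{ij}(g)$ for $z\in H'$ and any $g$. Hence $z\mapsto(y_{ij}(z))_{i,j}$ is a homomorphism $H'\to{\rm M}_s(\FF_p)$, and
\[B(z\tau)=(y_{ij}(z))_{i,j}.\]
It remains to show that the image of this homomorphism contains all symmetric matrices.

Fix $P,Q\in M$ with $\langle P,Q\rangle=1$. Given $\alpha,\alpha'\in\FF_p^s$, choose $g,h\in H$ with $x_i(g)=\alpha_iP$ and $x_i(h)=\alpha'_iQ$ for all $i$. For $z:=ghg^{-1}h^{-1}$, the identity (\ref{cochain}) gives
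\[y_{ij}(z)=y_{ij}(gh)-y_{ij}(hg)=-(\alpha_i\alpha'_j+\alpha'_i\alpha_j).\]
As $p$ is odd, these matrices span the symmetric matrices.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{exist}}
Since $s\ge r\ge2$, we can choose $\vartheta\in\FF_{p^s}\setminus\FF_p$. Take an $\FF_p$-basis $w_1,\dots,w_s$ of $\FF_{p^s}$ that is orthogonal for the trace form, and set
\[B_1:=({\rm Tr}(w_iw_j))_{i,j},\qquad B_2:=({\rm Tr}(\vartheta w_iw_j))_{i,j}.\]
For $(\gamma_1,\gamma_2)\in\FF_p^2\setminus\{0\}$, the matrix $\gamma_1B_1+\gamma_2B_2$ represents the trace form scaled by the non-zero element $\gamma_1+\gamma_2\vartheta$. It is therefore invertible.

By Proposition \ref{prescribe}, there are $g_1,g_2\in\Gal(K/K_0)$ with $\bar\rho(g_i)=-1$ and $B(g_i)=B_i$. By Chebotarev's theorem, we can choose disjoint infinite sets $\mathcal P_1$ and $\mathcal P_2$ of primes outside $\Sigma_0$ such that $g_i$ is a Frobenius element at each prime in $\mathcal P_i$. Every such prime $\ell$ satisfies
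\[\#E(\FF_\ell)\equiv\det(1-\bar\rho({\rm Fr}_\ell))=4\pmod p,\]
so it is admissible. It also splits completely in $K_0$. Hence $\ell\equiv1$ modulo $p^a$, and every prime in $\Sigma_0$ is a $p$-th power modulo $\ell$.

Let $\ell_i\in\mathcal P_i$ and put $F:=L_1L_2$, so that $G\simeq(\ZZ/p^a)^2$. By the previous paragraph, every $c\in\Hom(G,\FF_p)$ vanishes on the decomposition groups at $\Sigma_0$. Lemma \ref{frob} shows that $\beta_c$ has matrix
\[\gamma_{\ell_1}(c)B_1+\gamma_{\ell_2}(c)B_2.\]
If $c\neq0$, then $c$ is ramified at $\ell_1$ or at $\ell_2$, and so this matrix is invertible. By Lemma \ref{pencil}, $F$ belongs to $\cF_a$. This proves (i).

For (ii), let $\sigma$ generate $\Gal(L_1/\QQ)$. Then $I^r/I^{r+1}$ is cyclic of order $p^a$, with generator $(\sigma-1)^r$. Write $R_{L_1}=\Delta\cdot(\sigma-1)^r$, where $\Delta\in\ZZ/p^a$ is the determinant of the Mazur-Tate pairing with respect to $\sigma$. Let $c$ be the homomorphism $\Gal(L_1/\QQ)\to\FF_p$ with $c(\sigma)=1$. Modulo $p$ and up to sign, $\Delta$ is the determinant of $\beta_c$ on $E(\QQ)/p$. This is non-zero because $\gamma_{\ell_1}(c)B_1$ is an invertible diagonal matrix and $x_1,\dots,x_r$ span $E(\QQ)/p$. So $\Delta$ is a unit, and Theorem \ref{exist} is proved.

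\subsection{The deduction of Corollary \ref{cor}}
By Theorem \ref{thmB} and \S\ref{deduction}, the unit $u$ is a root of unity. Apply Theorem \ref{exist} with $p^a=p\cdot\#\sha(E/\QQ)[p^\infty]$, and let $L$ be any of the infinitely many fields $L_1$.

Suppose that (\ref{MTconj}) holds for $L$. Since $R_L$ has order $p^a$, comparison with (\ref{lead}) gives
\[(u-1)\,\cL^{\rm alg}\equiv0\pmod{p^a}.\]
The valuation of $\cL^{\rm alg}$ is $a-1$, so $u\equiv1$ modulo $p$, and hence $u=1$. Thus $\cL_p=\cL^{\rm alg}$. Both conclusions of the corollary now follow from (\ref{lead}) and Proposition \ref{constant}.

\begin{thebibliography}{99}

\bibitem{BDV} M. Bertolini, H. Darmon, R. Venerucci,
\newblock Heegner points and Beilinson-Kato elements: a conjecture of Perrin-Riou,
\newblock Adv. Math. {\bf 398} (2022) 108172.

\bibitem{BH} D. Bullach, M. H. L. Honnor,
\newblock On the refined `Birch-Swinnerton-Dyer type' conjectures of Mazur and Tate,
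\newblock preprint, arXiv:2511.07203.

\bibitem{BKS1} D. Burns, M. Kurihara, T. Sano,
\newblock On derivatives of Kato's Euler system for elliptic curves,
\newblock arXiv:1910.07404.

\bibitem{BKS2} D. Burns, M. Kurihara, T. Sano,
\newblock On derivatives of Kato's Euler system and the Mazur-Tate conjecture,
\newblock arXiv version of March 2021.

\bibitem{BMC} D. Burns, D. Macias Castillo,
\newblock On refined conjectures of Birch and Swinnerton-Dyer type for Hasse-Weil-Artin $L$-series,
\newblock arXiv:1909.03959.

\bibitem{BCS} A. Burungale, F. Castella, C. Skinner,
\newblock Base change and Iwasawa main conjectures for ${\rm GL}_2$,
\newblock Int. Math. Res. Not. (2025).

\bibitem{BSTW} A. Burungale, C. Skinner, Y. Tian, X. Wan,
\newblock Zeta elements for elliptic curves and applications,
\newblock preprint, arXiv:2409.01350.

\bibitem{CF} M. Calonge Fabregat,
\newblock Elliptic units, derived Heegner classes and the $p$-adic Birch and Swinnerton-Dyer quotient of CM elliptic curves of rank two,
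\newblock preprint, arXiv:2611.09192.

\bibitem{CLW} F. Castella, Z. Liu, X. Wan,
\newblock Kato's main conjecture for nonordinary modular forms,
\newblock preprint, arXiv:2608.29470.

\bibitem{chinburg} T. Chinburg,
\newblock Exact sequences and Galois module structure,
\newblock Ann. of Math. {\bf 121} (1985) 351-376.

\bibitem{CR} C. W. Curtis, I. Reiner,
\newblock Methods of Representation Theory, Vol. II,
\newblock Wiley, New York, 1987.

\bibitem{gross} B. H. Gross,
\newblock On the conjecture of Birch and Swinnerton-Dyer for elliptic curves with complex multiplication,
\newblock in Number Theory Related to Fermat's Last Theorem, Progr. Math. {\bf 26} (1982) 219-236.

\bibitem{kato} K. Kato,
\newblock $p$-adic Hodge theory and values of zeta functions of modular forms,
\newblock Ast\'erisque {\bf 295} (2004) 117-290.

\bibitem{MT} B. Mazur, J. Tate,
\newblock Refined conjectures of the ``Birch and Swinnerton-Dyer type'',
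\newblock Duke Math. J. {\bf 54} (1987) 711-750.

\bibitem{MS} A. Morgan, A. Smith,
\newblock The Cassels-Tate pairing for finite Galois modules,
\newblock arXiv:2103.08530.

\bibitem{nekovar} J. Nekov\'a\v r,
\newblock Selmer complexes,
\newblock Ast\'erisque {\bf 310} (2006).

\bibitem{oliver} R. Oliver,
\newblock Whitehead Groups of Finite Groups,
\newblock London Math. Soc. Lecture Note Ser. {\bf 132}, Cambridge Univ. Press, 1988.

\bibitem{OAI} OpenAI,
\newblock Exact Birch-Swinnerton-Dyer formula from low Selmer corank,
\newblock preprint, 2026, github.com/openai/math.

\bibitem{ota} K. Ota,
\newblock Kato's Euler system and the Mazur-Tate refined conjecture of BSD type,
\newblock Amer. J. Math. {\bf 140} (2018) 495-542.

\bibitem{SW} W. Stein, C. Wuthrich,
\newblock Algorithms for the arithmetic of elliptic curves using Iwasawa theory,
\newblock Math. Comp. {\bf 82} (2013) 1757-1792.

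\bibitem{taylor} M. J. Taylor,
\newblock Classgroups of Group Rings,
\newblock London Math. Soc. Lecture Note Ser. {\bf 91}, Cambridge Univ. Press, 1984.

\end{thebibliography}
\end{document}
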